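\documentclass[11pt,oneside,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathscr A}
\newcommand{\HH}{\mathscr H}
\newcommand{\E}{\mathscr E}
\newcommand{\OO}{\mathscr O}
\newcommand{\RR}{\mathscr R}
\newcommand{\p}{\mathfrak p}
\newcommand{\kk}{\mathfrak k}

\title{The Spectral Synthesis Problem for Holonomic Convolution Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compactly supported distribution on $\R^n$ is \emph{holonomic} if the derivatives of its Fourier transform span a finite-dimensional space over the rational functions. Examples include indicator functions of bounded semialgebraic sets, mean values over ellipsoids, and the propagators of hyperbolic equations with constant coefficients. We prove that spectral synthesis holds for every system, finite or infinite, of convolution equations with holonomic kernels: each smooth solution is a limit of exponential polynomial solutions. No symmetry, invertibility or Diophantine condition is needed. We use this to solve the uniqueness part of the snapshot problem for hyperbolic equations of any order $m$, and to show that $m+n$ snapshots at almost any times suffice. Finally, we obtain a criterion for the Pompeiu problem for translates of semialgebraic sets.
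\end{abstract}

\maketitle

\section{Introduction}

Consider a system of convolution equations
\begin{equation}\label{E:system}
\sum_{j=1}^b \mu_{ij}*u_j=0\qquad (i\in\Lambda)
\end{equation}
for $u\in C^\infty(\R^n)^b$, where the $\mu_{ij}$ are compactly supported distributions. An \emph{exponential monomial} is a function $q(x)e^{i\zeta\cdot x}$, where $\zeta\in\C^n$ and $q$ is a vector of polynomials. One says that \emph{spectral synthesis} holds for \eqref{E:system} if the exponential monomials which solve it span a dense subspace of its solution space.

Such systems appear when one asks whether a wave is determined by its snapshots. Let $S_t$ be the kernel with Fourier transform $\sin(t|\xi|)/|\xi|$. The waves vanishing at the times $0,1,\alpha$ correspond to the solutions of $g*S_1=g*S_\alpha=0$. Building on work of John \cite{John}, Christensen, Gonzalez, Kakehi and Wang \cite{CGKW} described the solutions of each of these equations, and showed that the pair has only the zero solution exactly when $\alpha$ is irrational. They later treated the Euler--Poisson--Darboux equation \cite{EPD}. In these problems the kernels are radial, so the analysis reduces to one variable. There is no such reduction for an anisotropic hyperbolic equation, or for mean values over several ellipsoids. Do the exponential solutions still account for all solutions?

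Schwartz \cite{Schwartz} proved spectral synthesis for all systems when $n=1$. For $n\geq2$ it holds for a single equation \cite{Malgrange}, for systems of differential equations \cite{Ehrenpreis}, for scalar systems invariant under rotations \cite{BST}, and for complete intersections satisfying a slow decrease condition \cite{BT}. In general it fails: Gurevich \cite{Gur75} found finite systems in the plane which have nonzero solutions but no exponential ones. This raised the question of which kernels do admit synthesis. Attention has centered on kernels with finite support, whose transforms are exponential polynomials. See \cite{Gur74,BTY} for two variables, and the work of Berenstein and Yger \cite{BY86,BY95}, who brought $D$-modules into the subject. Much of this work depends on joint lower bounds for the transforms. Small denominators can destroy such bounds, as happens for $S_1$ and $S_\alpha$ when $\alpha$ is a Liouville number \cite{CGKW}.

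Our aim is to prove spectral synthesis for all systems with \emph{holonomic} kernels. This class reaches far beyond exponential polynomials. It contains the kernels of wave propagation and those of integration over semialgebraic bodies.

We proceed as follows. In Section 2 we state the main result, Theorem \ref{T:main}, and reduce it to two others. Theorem \ref{T:spectrum} says that, as far as holonomic operators can detect, every smooth function has a piece whose spectrum is a connected complex manifold. Theorem \ref{T:local} is a division theorem along such a manifold.

Section 3 contains the $L^2$ estimates that we need, and Theorem \ref{T:local} is proved in Section 4.

The heart of the argument is Section 5, where we prove Theorem \ref{T:spectrum}. The annihilator of a smooth function defines an algebraic variety, which lies in the closure of a bundle of orbits of a differential Galois group. A lower bound of exponential type shows that the variety cannot lie in the boundary. The group then moves the variety in a family, and this family allows us to isolate it however small the denominators may be.

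In Section 6 we give the applications to snapshots and to the Pompeiu problem.

\emph{Notation.} We write $\E=C^\infty(\R^n)$, $D=-i\partial$, and $p(z)=|\mathrm{Im}\,z|+\log(2+|z|^2)$. Let $\A$ be the algebra of entire functions on $\C^n$ such that $|F|\leq Ce^{Cp}$ for some $C$. By the Paley--Wiener theorem it is isomorphic to $\E'$. It acts on $\E$ by convolution, with $F(D)e^{i\zeta\cdot x}=F(\zeta)e^{i\zeta\cdot x}$, and we abbreviate $F(D)v$ to $Fv$. The duality is $\langle F,v\rangle=(Fv)(0)$.

A subset of $\A$ is \emph{bounded} if one $C$ serves for all its members. If a bounded sequence $F_j$ converges pointwise to $F$, then $F_jv\to Fv$ pointwise. For $Z\subset\C^n$, let $I(Z)$ be the ideal of all $F\in\A$ vanishing on $Z$. The ring of holomorphic germs at $\zeta$ is $\OO_\zeta$. The constant $C$ may change from line to line.

\section{Holonomic Convolution Operators and the Main Theorem}

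\begin{definition}
A function $F\in\A$, or the corresponding distribution, is \emph{holonomic} if the derivatives $\partial^\alpha F$ span a finite-dimensional vector space over $\C(z)$. The set of holonomic elements of $\A$ is denoted by $\HH$.
\end{definition}

By Leibniz' rule, $\HH$ is a ring. It contains the polynomials and is stable under differentiation. It also contains the transforms of the following kernels:
\begin{enumerate}[(a)]
\item distributions with finite support;
\item polynomials multiplied by indicator functions of bounded semialgebraic sets (see \cite{Oaku});
\item spherical means, Euler--Poisson--Darboux kernels, and their affine images, by Bessel's equation;
\item propagators of hyperbolic equations (see Section 6).
\end{enumerate}

We will use one fact from the theory of $D$-modules. If $F\in\HH$ and $Y\subset\C^n$ is an irreducible algebraic variety, then
\begin{equation}\label{E:restrict}
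\text{the derivatives of $F|_Y$ along $Y$ span a finite-dimensional space over }\C(Y).
\end{equation}
Indeed, $F$ generates an algebraic flat connection on the complement of a hypersurface. Direct and inverse images preserve holonomic modules, and these have finite generic rank \cite[Ch.~3]{HTT}.

Here is the main result.

\begin{theorem}\label{T:main}
Let $(\varphi_i)_{i\in\Lambda}$ be any family in $\HH^b$, and let
$$\mathscr S=\Big\{u\in\E^b:\ \sum_j\varphi_{ij}(D)u_j=0\text{ for all }i\Big\}.$$
Then the exponential monomials in $\mathscr S$ span a dense subspace of $\mathscr S$. In particular, $\mathscr S\neq0$ if and only if $\mathscr S$ contains a function $y\,e^{i\zeta\cdot x}$ with $0\neq y\in\C^b$.
\end{theorem}

Let $f=(f_1,\dots,f_c)$ be entire functions, and let $J$ be a $c\times c$ minor of their Jacobian matrix. Then
$$Z(f,J)=\{z: f(z)=0,\ J(z)\neq0\}$$
is a complex manifold. We allow $c=0$, with $J=1$. When the $f_i$ belong to $\HH$, a connected component of $Z(f,J)$ will be called a \emph{stratum}.

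\begin{theorem}\label{T:spectrum}
For every nonzero $v\in\E$ there are a nonzero $v'\in\A v$ and a stratum $W$ such that $I(W)v'=0$, and such that every element of $\HH\setminus I(W)$ acts injectively on $\A v'$.
\end{theorem}

\begin{theorem}\label{T:local}
Let $W$ be a stratum, let $(\varphi_i)$ be a countable family in $\HH^b$, and let $h\in\A^b$. Suppose that $h\in\sum_i\OO_\zeta\varphi_i$ for every $\zeta\in W$. Then $\sigma h\in\sum_i\A\varphi_i$ for some $\sigma\in(\HH\setminus I(W))+I(W)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:main}]
Since $\E^b$ is second countable, countably many of the equations already define $\mathscr S$. We may thus take $\Lambda$ countable. Suppose that $h\in\A^b$ annihilates the exponential monomials in $\mathscr S$. By the Hahn--Banach theorem, it suffices to show that $h$ annihilates $\mathscr S$.

First, $h\in\sum\OO_\zeta\varphi_i$ for every $\zeta$. Otherwise Krull's intersection theorem gives a linear functional, depending on a finite jet at $\zeta$, which kills this module but not $h$. The functional is the pairing with an exponential monomial. It kills $e^{ix\cdot z}\varphi_i$ for all $x\in\R^n$, so this monomial lies in $\mathscr S$, a contradiction.

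Now let $u\in\mathscr S$, and suppose that $v=\sum_jh_ju_j$ is not zero. Take $v'$ and $W$ from Theorem \ref{T:spectrum}, and $\sigma$ from Theorem \ref{T:local}. Then $\sigma v=0$, so $\sigma v'=0$. But $\sigma$ acts on $v'$ as an element of $\HH\setminus I(W)$ does, which is impossible. Hence $v=0$, and $\langle h,u\rangle=v(0)=0$.

For the last assertion, apply a suitable $(D-\zeta)^\alpha$ to a nonzero exponential monomial in $\mathscr S$.
\end{proof}

\section{Division and Separation Away from a Jacobian}

The results of this section are in the spirit of the interpolation theory of Berenstein and Taylor \cite{BT}. They hold, with the same proofs, for the polynomial algebra $\A[t_1,\dots,t_l]$. That algebra is defined by the weight $|\mathrm{Im}\,z|+\log(2+|z|^2+|t|^2)$, and $n$ must then be replaced by $n+l$.

We use two classical theorems, in which $\psi$ is plurisubharmonic.

\begin{theorem}[Skoda \cite{Skoda}]\label{T:skoda}
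Let $h,f_1,\dots,f_c$ be entire, with $\int|h|^2|f|^{-2c-1}e^{-\psi}<\infty$. Then $h=\sum a_if_i$ for entire $a_i$ satisfying $\int|a|^2|f|^{1-2c}e^{-\psi}<\infty$.
\end{theorem}

\begin{theorem}[Ohsawa--Takegoshi \cite{OT}]\label{T:OT}
Let $s$ be holomorphic on a Stein manifold $M$, with $ds\neq0$ on $M_0=\{s=0\}$. Let $\omega_0$ be a holomorphic form of top degree on $M_0$ with $\int e^{-\psi}|\omega_0\wedge\bar\omega_0|<\infty$. Then there is a holomorphic form $\omega$ of top degree on $M$, equal to $\omega_0\wedge ds$ along $M_0$, such that
$$\int_M\frac{e^{-\psi}}{(1+|s|^2)^2}\,|\omega\wedge\bar\omega|\leq C_0\int_{M_0}e^{-\psi}|\omega_0\wedge\bar\omega_0|,$$
where $C_0$ is an absolute constant.
\end{theorem}

In the next two lemmas, $f_1,\dots,f_c\in\A$, $J$ is a $c\times c$ Jacobian minor, $(f)$ is the ideal generated in $\A$, and $N=n+4$.

\begin{lemma}\label{T:division}\hfill
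\begin{enumerate}[(a)]
\item If $h\in\A$ vanishes on $Z(f,J)$, then $J^Nh\in(f)$.
\item For each union $W$ of components of $Z(f,J)$ there is a function $G_W\in\A$ equal to $J^N$ on $W$ and to $0$ on $Z(f,J)\setminus W$. These functions can be chosen in a fixed bounded set.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $c\geq1$, and that $J\not\equiv0$ is the Jacobian of the map $\Psi=(f_1,\dots,f_c,z_{c+1},\dots,z_n)$. Fix $a\in\C^n$. Let $M=Ce^{Cp(a)}\geq1$ bound $h$, $h'$, $\Psi'$ and $\Psi''$ on the ball $B(a,2)$.

Let $z_0\in B(a,1)$ with $J_0=|J(z_0)|>0$, and put $r=J_0/(2M^n)\leq1/2$. We have $\|\Psi'(z_0)^{-1}\|\leq M^{n-1}/J_0$, so $\|\Psi'(z_0)^{-1}\Psi'-1\|\leq1/2$ on $B(z_0,r)$. On this ball, therefore, $J\neq0$ and
$$|\Psi(z)-\Psi(z')|\geq \frac{J_0}{2M^{n-1}}\,|z-z'|.$$
The image of the ball contains the ball of radius $J_0^2/(4M^{2n-1})$ about $\Psi(z_0)$. So either $|f(z_0)|$ is at least this radius, or $Z(f,J)$ has a point of $B(z_0,r)$ within $2M^{n-1}|f(z_0)|/J_0$ of $z_0$. In both cases
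\begin{equation}\label{E:pointwise}
|J^2h|\leq4M^{2n}|f|\qquad\text{on }B(a,1).
\end{equation}

For $j\geq0$, consider the part of $B(a,1)$ where $2^{-j-1}M^n<|J|\leq2^{-j}M^n$. It is covered by $C4^{nj}$ balls of radius $2^{-j-2}$ on which $\Psi$ is injective. A change of variables gives $\int|J|^2|f|^{1-2c}\leq CM^{2n}$ on each of them. Let $d\lambda$ be the pullback to $Z(f,J)$ of Lebesgue measure in $z_{c+1},\dots,z_n$. Its mass in each of these balls is at most $C$. Summing over $j$, we obtain
\begin{equation}\label{E:integral}
\int_{B(a,1)}|J|^{2n+4}|f|^{1-2c}+\int_{Z(f,J)\cap B(a,1)}|J|^{2n+2}\,d\lambda\leq Ce^{Cp(a)}.
\end{equation}

By \eqref{E:pointwise} and \eqref{E:integral}, Theorem \ref{T:skoda} applies to $J^Nh$ with $\psi=Cp$. The coefficients belong to $\A$ by the mean value inequality. This proves (a).

For (b), take the form equal to $J^{n+1}dz_{c+1}\wedge\dots\wedge dz_n$ on $W$ and to $0$ on the other components. By \eqref{E:integral}, its norm with weight $e^{-Cp}$ is bounded independently of $W$. Extend it by $c$ applications of Theorem \ref{T:OT}, through the Stein manifolds $\{f_1=\dots=f_j=0,\ J\neq0\}$. At each step add $2\log(1+|f_j|^2)$ to the weight, for the function $f_j$ just used. The result is a form $G\,dz$ on $\{J\neq0\}$ with $\int|G|^2e^{-Cp}\leq C$. Being locally square integrable, $G$ is entire, and it lies in a fixed bounded subset of $\A$. Take $G_W=\pm J^2G$.
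\end{proof}

\begin{lemma}\label{T:components}\hfill
\begin{enumerate}[(a)]
\item If $W$ is a union of components of $Z(f,J)$, there is a finitely generated ideal $\mathfrak b$ with $J^{2N}I(W)\subset\mathfrak b\subset I(W)$.
\item Let $\mathfrak a\supset(f)$ be an ideal closed under bounded pointwise limits, with $J^{2N}\notin\mathfrak a$. Then there are a component $W$ of $Z(f,J)$ and a function $G\notin\mathfrak a$ such that $G\,I(W)\subset\mathfrak a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{T:division}(a) gives
\begin{equation}\label{E:GW}
J^NG_W\,I(W)\subset(f).
\end{equation}
Hence (a) holds with $\mathfrak b=(f,\,J^N-G_W)$.

For (b) it suffices to find a component with $J^NG_W\notin\mathfrak a$. Suppose there is none. By Lemma \ref{T:division}(a), we then have $J^NG_W\in\mathfrak a$ for every finite union $W$ of components. Let these unions exhaust $Z(f,J)$. Montel's theorem gives a limit $G_\infty$, equal to $J^N$ on $Z(f,J)$, with $J^NG_\infty\in\mathfrak a$. Since $J^N(J^N-G_\infty)\in(f)$, we get $J^{2N}\in\mathfrak a$, a contradiction.
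\end{proof}

We also record an elementary property of rings stable under differentiation.

\begin{lemma}\label{T:rank}
Let $\RR$ be a ring of holomorphic functions on a complex manifold, stable under a frame of vector fields $\xi_1,\dots,\xi_d$. Let $\p$ be a prime ideal of $\RR$. Choose $f_1,\dots,f_c\in\p$ so that $(\xi_af_i)$ has a $c\times c$ minor $J\notin\p$, with $c$ as large as possible. If $\p$ vanishes at one point of a component of $\{f=0,\ J\neq0\}$, then it vanishes on that whole component.
\end{lemma}

\begin{proof}
Say that $J$ is formed with $\xi_1,\dots,\xi_c$. For $a>c$, let $\delta_aF$ be the Jacobian determinant of $(f,F)$ with respect to $\xi_1,\dots,\xi_c,\xi_a$. The $\delta_a$ are vector fields which form a frame of the manifold $\{f=0,\ J\neq0\}$. By the maximality of $c$, they preserve $\p$. So each element of $\p$ vanishes to infinite order along this manifold at the given point.
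\end{proof}

\section{Division Along a Stratum}

In this section we prove Theorem \ref{T:local}. Let $W$ be a component of $Z(f,J)$, and put $I=I(W)$. Let $\RR\subset\HH$ be the $\mathbb Q$-algebra generated by all derivatives of the $f_i$ and of the entries of the $\varphi_i$. It is countable. For a set $Z$ write $I_\RR(Z)=\RR\cap I(Z)$. By Baire's theorem, an irreducible analytic set $Z$ has a dense set of points $w$ with $I_\RR(w)=I_\RR(Z)$. We call these points \emph{general}.

Fix a general point $\zeta\in W$. The set $\Sigma=(\RR\setminus I)+I$ is multiplicative, and its elements do not vanish at $\zeta$. Put
$$\A'=\Sigma^{-1}\A\subset\OO_\zeta.$$
Since $\Sigma+I=\Sigma$, the ideal $I\A'$ lies in the Jacobson radical of $\A'$. Theorem \ref{T:local} follows from the next proposition, applied to finitely many of the $\varphi_i$.

\begin{proposition}\label{T:pure}
For every $b\times a$ matrix $\Phi$ over $\RR$, we have $(\A')^b\cap\Phi\OO_\zeta^a=\Phi(\A')^a$.
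\end{proposition}

We first describe certain colon ideals.

\begin{lemma}\label{T:colon}
Let $\psi\in\RR^b$ and $\mathfrak j=\{\beta\in\OO_\zeta:\beta\psi\in\Phi\OO_\zeta^a\}$. Suppose that $\mathfrak j$ is proper, and that no element of $\RR\setminus\mathfrak j$ is a zero divisor modulo $\mathfrak j$. Then there are $s\in\RR\setminus\mathfrak j$ and a finitely generated ideal $\mathfrak b$ of $\A$ with $s(\A\cap\mathfrak j)\subset\mathfrak b\subset\mathfrak j$.
\end{lemma}

\begin{proof}
The ideal $\p=\RR\cap\mathfrak j$ is prime. Choose a tuple $\tilde f$ in $\p$ and a minor $\tilde J\notin\p$ as in Lemma \ref{T:rank}. Let $S$ be the analytic set of all $w\in\C^n$ with $\psi\notin\Phi\OO_w^a$. Near $\zeta$ it is the zero set of $\mathfrak j$. Let $Z_1,\dots,Z_m$ be its local irreducible components there. The elements of a minimal prime over $\mathfrak j$ are zero divisors modulo $\mathfrak j$, so $I_\RR(Z_i)=\p$. The connected set $Z_i\cap\{\tilde J\neq0\}$ lies in a component $W_i$ of $Z(\tilde f,\tilde J)$. Lemma \ref{T:rank} gives $I_\RR(W_i)=\p$.

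By Krull's theorem, $w\notin S$ exactly when the equation $\Phi x=\psi$ is solvable in jets of every order at $w$. These are rank conditions on matrices over $\RR$, evaluated at $w$. So membership of $w$ in $S$ depends only on $I_\RR(w)$. Comparing general points of $Z_i$ and $W_i$, we see that $W_i\subset S$.

Let $\tilde W=\bigcup W_i$. We claim that $\A\cap\mathfrak j=I(\tilde W)$. An element of $\A\cap\mathfrak j$ vanishes on $S$ near $\zeta$. It therefore vanishes on a nonempty open part of each $W_i$, and so on $\tilde W$.

Conversely, let $\beta\in I(\tilde W)$. Near $\zeta$ and off $\{\tilde J=0\}$, the set $S$ coincides with $\tilde W$, whose ideal is locally generated by $\tilde f\subset\mathfrak j$. Hence $\beta\psi\in\Phi\OO_w^a$ at all such points $w$. By R\"uckert's Nullstellensatz, a power of $\tilde J$ multiplies $\beta$ into $\mathfrak j$, and so $\beta\in\mathfrak j$. This proves the claim, and the lemma follows from Lemma \ref{T:components}(a).
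\end{proof}

\begin{proof}[Proof of Proposition \ref{T:pure}]
Put $\mathscr N=\Phi\OO_\zeta^a$ and $E=((\A')^b\cap\mathscr N)/\Phi(\A')^a$. Since $\OO_\zeta$ is Noetherian, we may assume the result for all matrices over $\RR$ whose columns generate a module strictly larger than $\mathscr N$.

\emph{Case 1: some $g\in\RR\cap I$ is not nilpotent on $\OO_\zeta^b/\mathscr N$.}
Consider the vectors $\psi\in\RR^b$ such that $g^m\psi\notin\mathscr N$ for all $m$. At least one basis vector is of this kind. Choose such a $\psi$ whose colon ideal $\mathfrak j$ is maximal.

The vector $g\psi$ is of the same kind, so by maximality $g$ is not a zero divisor modulo $\mathfrak j$. It follows that $s\psi$ is of the same kind for every $s\in\RR\setminus\mathfrak j$, so $s$ is not a zero divisor either. We may therefore take $s$ and $\mathfrak b$ from Lemma \ref{T:colon}. Let $E_0\subset E$ be the finitely generated submodule spanned by $\mathfrak b\psi$.

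Since $gs\psi\notin\mathscr N$, the proposition holds for $\Phi$ with the column $gs\psi$ adjoined. Thus any $h\in(\A')^b\cap\mathscr N$ can be written
$$h=\Phi x+\beta gs\psi,\qquad x\in(\A')^a,\ \beta\in\A'.$$
Then $\beta gs\in\mathfrak j$, so $\beta\in\mathfrak j$, and $s\beta\in\mathfrak b\A'$. This shows that $E\subset gE_0$. Nakayama's lemma gives $E_0=0$, and hence $E=0$.

\emph{Case 2: every element of $\RR\cap I$ is nilpotent on $\OO_\zeta^b/\mathscr N$.}
Then $(f)^k\OO_\zeta^b\subset\mathscr N$ for some $k\geq1$. Since $J^NG_W\in\Sigma$, \eqref{E:GW} gives $I\A'=(f)\A'$. The ring $B=\A'/I\A'$ embeds in the ring $\OO_{W,\zeta}$ of germs on $W$. It contains the fraction field $K$ of $\RR/(\RR\cap I)$.

The $f_i$ and $n-c$ of the $z_j$ are local coordinates along $W$. The corresponding fields $\partial/\partial f_i$ have coefficients in $\RR[1/J]$, so they act on $\A'$. For each $m$, Taylor expansion in the $f_i$ is therefore a ring homomorphism
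$$\theta:\A'\to B[T_1,\dots,T_c]/(T)^m,\qquad\theta(f_i)=T_i.$$
Comparing leading terms shows that $\theta$ is onto and has kernel $(f)^m\A'$.

The coefficients of $\theta(\Phi)$ lie in $K$. For $h\in(\A')^b\cap\mathscr N$, the equation $\theta(\Phi)x=\theta(h)$ is thus a finite linear system with matrix over $K$ and right side over $B$. It is solvable over $\OO_{W,\zeta}$, and hence over $B$. Therefore
$$(\A')^b\cap\mathscr N\subset\Phi(\A')^a+(f)^m(\A')^b\qquad\text{for all }m.$$
Taking $m=k+1$ and using Nakayama's lemma, we get $(f)^k(\A')^b\subset\Phi(\A')^a$. Taking $m=k$ now gives $E=0$.
\end{proof}

\section{The Spectrum of a Smooth Function}

We turn to Theorem \ref{T:spectrum}. The following observation will be used several times. Suppose that a Noetherian ring $R$ acts on a module containing $\A v$, commuting with $\A$. Choose a nonzero $v'\in\A v$ whose annihilator $\p$ in $R$ is maximal. In the situations below, each element of $R$ acts as an element of $\A$ up to a unit of $R$. Then $\p$ is prime, and it is the annihilator of every nonzero element of $\A v'$. We say that $v'$ is \emph{of type} $\p$.

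Apply this first with $R=\C[z]$. We may then assume that there is an irreducible variety $Y\subset\C^n$ such that the polynomials vanishing on $Y$ kill $v$, while all other polynomials act injectively on $\A v$. Put $d=\dim Y$ and $k=\C(Y)$. Number the coordinates so that $z_1,\dots,z_d$ are algebraically independent on $Y$, and let $\xi_a=\partial/\partial z_a$ $(a\leq d)$ be the corresponding derivations of $k$. Choose polynomials $q=(q_1,\dots,q_{n-d})$ vanishing on $Y$ whose Jacobian $J_Y$ in $z_{d+1},\dots,z_n$ does not vanish identically on $Y$.

Some polynomial $s_Y\notin I(Y)$ vanishes on the other components of $\{q=0\}$. By Lemma \ref{T:division}(a), $J_Y^Ns_YI(Y)\subset(q)$. Hence $I(Y)v=0$. So the ring $k\otimes_{\C[Y]}\A|_Y$ acts on $k\otimes_{\C[Y]}\A v$, which contains $\A v$.

By a \emph{system on $Y$} we mean a vector $F=(F_1,\dots,F_\nu)$ in $\HH$, with $\nu\geq1$, whose entries are $k$-linearly independent on $Y$ and span a space stable under the $\xi_a$. It satisfies
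\begin{equation}\label{E:flat}
dF=\Theta F\quad\text{on }Y,
\end{equation}
where $\Theta$ is a matrix of rational $1$-forms. Linear independence gives $d\Theta=\Theta\wedge\Theta$. By \eqref{E:restrict}, every finite subset of $\HH|_Y$ lies in the ring $k[F]$ generated by the restriction of some system.

Let $Y^0\subset Y$ be a nonempty smooth affine open set on which $J_Y\neq0$ and $\Theta$ is regular. Then $R_0=\C[Y^0][F]$ is the coordinate ring of the Zariski closure $\overline X\subset Y^0\times\C^\nu$ of the graph of $F$. The key step is the following Nullstellensatz.

\begin{proposition}\label{T:null}
Let $v'\in\A v$ be of type $\p\subset k[F]$, and let $Z\subset Y^0$ be the set of common zeros of $\p\cap R_0$. Then $I(Z)$ kills a nonzero element of $\A v'$.
\end{proposition}

In particular, $Z$ is not empty. We distinguish two cases, according to whether $\p$ contains a nonzero \emph{differential ideal}, that is, an ideal stable under the $\xi_a$.

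\subsection{The Case When $\p$ Contains a Nonzero Differential Ideal}

We show that this case does not occur. Such an ideal contains the entries of a system on $Y$, namely a basis for the derivatives of one nonzero element, with denominators cleared. So it is enough to prove the following.

\begin{lemma}\label{T:boundary}
If the entries of a system $F$ on $Y$ all kill $v'\in\A v$, then $v'=0$.
\end{lemma}

We need the theorem of Kedlaya \cite{Kedlaya} and Mochizuki \cite{Mochizuki} on good formal structures, together with their asymptotic lifting \cite[Ch.~12]{Sabbah}. See also \cite[\S7.3]{DK} for the combined statement.

\begin{theorem}\label{T:KM}
For a flat algebraic system \eqref{E:flat}, there is a dense Zariski open set $Y^1\subset Y^0$ with a smooth projective compactification, having normal crossing boundary, for which the following holds. A neighborhood of the boundary in $Y^1$ is covered by finitely many closed polysectors, on each of which the system has a fundamental matrix
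$$Q\cdot\mathrm{diag}(e^{\phi_1},\dots,e^{\phi_\nu}).$$
The $\phi_j$ are meromorphic in roots of the local coordinates, with poles only on the boundary. Both $Q$ and $Q^{-1}$ are bounded by a power of the inverse distance to the boundary.
\end{theorem}

Other solutions of \eqref{E:flat} may grow or decay much faster than $F$. Nevertheless, $F$ itself has a lower bound of exponential type.

\begin{lemma}\label{T:lower}
For every system $F$ on $Y$ there is a polynomial $P\notin I(Y)$ such that $|F(z)|\geq|P(z)|\,e^{-C(1+|z|)}$ on $Y$.
\end{lemma}

\begin{proof}
We may assume $d\geq1$. A general linear projection $\varpi:Y\to\C^d$ is finite and satisfies $|z|\leq C(1+|\varpi z|)$. Choose $P\notin I(Y)$ vanishing on $Y\setminus Y^1$ and over the branch locus of $\varpi$. Put
$$\rho=\epsilon\,|P|\,(1+|z|)^{-\deg P-1},$$
with $\epsilon>0$ so small that $\rho\leq1/2$. We work where $\rho>0$. By \L ojasiewicz's inequality, the distance from $z$ to the boundary is at least $\rho(z)^C$. The same inequality gives a ball $B(\varpi z,r)$, with $r=\rho(z)^C$, on which the branch of $\varpi^{-1}$ through $z$ is defined and $r|\Theta|\leq1$. By Gr\"onwall's inequality, $|F|\leq e|F(z)|$ on that branch.

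We first prove a crude bound. Let $g(w)$ be the product of the values of $F_1$ on $\varpi^{-1}(w)$. It is a nonzero entire function of exponential type on $\C^d$. Put $M(t)=\log\max_{B(\varpi z,t)}|g|$ and $L=1+|\varpi z|$. Then $M(L)\geq-C$ and $M(eL)\leq CL$. Since $M$ is convex in $\log t$, we have $M(r)\geq-C-CL\log(L/r)$. On the other hand, $M(r)\leq\log|F(z)|+CL$. Hence
\begin{equation}\label{E:crude}
\log|F(z)|\geq-C(1+|z|)\log(1/\rho).
\end{equation}

Now we remove the logarithm. On each polysector of Theorem \ref{T:KM},
\begin{equation}\label{E:sector}
\big|\log|F|-\phi\big|\leq C\log(1/\rho),
\end{equation}
where $\phi$ is the maximum of $\mathrm{Re}\,\phi_j$ over a nonempty set of indices. The function
$$t\mapsto\sup_{\rho\geq t}\ \frac{-\phi}{1+|z|},$$
with the supremum taken in the polysector, is globally subanalytic. As $t\to0$, such a function is either bounded or asymptotic to a multiple of a negative power of $t$ \cite{DM}. By \eqref{E:crude} and \eqref{E:sector}, it is $O(\log(1/t))$, so it is bounded. Thus
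$$\log|F|\geq-C(1+|z|)-C\log(1/\rho)$$
on the polysectors. The same holds on the relatively compact remainder of $Y^1$, because a nonzero solution of \eqref{E:flat} never vanishes on $Y^1$. Replacing $P$ by a power gives the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{T:boundary}]
Let $g=(g_1,\dots,g_m)$ consist of the entries of $F$ together with generators of the polynomial ideal of $Y$. Each $g_j$ kills $v'$. By \L ojasiewicz's inequality, a power of $\mathrm{dist}(z,Y)$ is at most $C(1+|z|)^C|g(z)|$. Comparing $z$ with a nearest point of $Y$ when this distance is at most $1$, we deduce from Lemma \ref{T:lower} that $|P|^{C}\leq Ce^{C|z|}|g|$ on $\C^n$. Theorem \ref{T:skoda}, with $\psi=C|z|$, now gives
$$P^e=\sum_j a_jg_j$$
for some integer $e$ and some entire $a_j$ of exponential type.

The $a_j$ need not belong to $\A$, so they do not act on $v'$. We use the familiar device of testing against Gaussians. Write $a_j(z)=\int e^{iz\cdot\zeta}d\alpha_j(\zeta)$, where the $\alpha_j$ are measures supported in a ball $|\zeta|\leq L$ of $\C^n$. Let $\gamma_\epsilon(x)=(2\pi\epsilon)^{-n/2}e^{-x\cdot x/2\epsilon}$. Then
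$$a_j(D)\gamma_\epsilon(x)=\int\gamma_\epsilon(x+\zeta)\,d\alpha_j(\zeta)$$
tends to $0$ uniformly on $|x|\geq3L$ as $\epsilon\to0$.

Choose $\chi\in C_c^\infty(\R^n)$ equal to $1$ on a ball so large that each $g_j(D)(\chi v')$ vanishes for $|x|\leq3L$. Taking Fourier transforms shows that
$$P^e(D)(\chi v')*\gamma_\epsilon=\sum_jg_j(D)(\chi v')*a_j(D)\gamma_\epsilon.$$
Evaluate at $0$ and let $\epsilon\to0$. This gives $(P^ev')(0)=0$. The same holds for all translates of $v'$, so $P^ev'=0$. Since $P$ acts injectively, $v'=0$.
\end{proof}

\subsection{The Case When $\p$ Contains No Nonzero Differential Ideal}

We recall the geometric form of Picard--Vessiot theory \cite{vdPS}. Choose a local fundamental matrix of \eqref{E:flat} with first column $F$. Let $\Pi\subset Y^0\times GL_\nu$ be the Zariski closure of its graph. Then $\Pi$ is irreducible, and it is a principal bundle over $Y^0$ for an algebraic group $\Gamma\subset GL_\nu$ acting on the right.

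On $\Pi$ the algebraic form $\Omega=g^{-1}dg-g^{-1}\Theta g$ takes values in $\mathfrak g=\mathrm{Lie}\,\Gamma$ and satisfies
\begin{equation}\label{E:MC}
d\Omega(\xi,\eta)=-[\Omega(\xi),\Omega(\eta)].
\end{equation}
Its kernel defines a foliation with a Zariski dense leaf. Hence a rational function on $\Pi$ which is constant along the leaves is constant.

Let $H\subset\Gamma$ be the stabilizer of the first basis vector, and let $\mathfrak h$ be its Lie algebra. Taking first columns identifies $X=\Pi/H$ with a smooth dense open subset of $\overline X$. Both $X$ and $\overline X$ are unions of leaves, a leaf being the graph of a continued solution of \eqref{E:flat}. So $X$ contains the graph of $F$, and the ideal of $\overline X\setminus X$ is a nonzero differential ideal.

The prime $\p\cap R_0$ defines an irreducible subvariety of $\overline X$ which dominates $Y^0$. In the present case it meets $X$. Let $V$ be the intersection.

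\begin{lemma}\label{T:family}
There are a smooth irreducible affine variety $\mathscr V$ and morphisms $\pi:\mathscr V\to X$ and $\gamma:\mathscr V\to\Gamma$ with the following properties.
\begin{enumerate}[(a)]
\item $\pi$ is transversal to the leaves of $X$.
\item $d\gamma$ vanishes on every vector whose image under $d\pi$ is tangent to a leaf.
\item $V'=\gamma^{-1}(1)$ is nonempty and irreducible, and $\pi$ restricts to a dominant, generically finite map $V'\to V$.
\end{enumerate}
\end{lemma}

The use of \eqref{E:MC} in the proof follows Ax \cite{Ax} and Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}.

\begin{proof}
Let $\tilde V$ be a component of the inverse image of $V$ in $\Pi$. We will freely replace varieties by dense Zariski open subsets. So we may assume that $\tilde V$ is smooth and that $\Omega$ has constant rank on it. Let $\mathscr D\subset T\tilde V$ be the kernel of $\Omega$.

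The rational functions on $\tilde V$ killed by $\mathscr D$ form the function field of a variety $T$. We may assume that the inclusion of fields comes from a submersion $\tau:\tilde V\to T$. Then $\mathscr D\subset\ker d\tau$. For $x\in\tilde V$ put
$$\kk_x=\Omega(\ker d\tau_x)\subset\mathfrak g.$$

\emph{Step 1: the subbundle $\kk$ is stable under $d+\mathrm{ad}\,\Omega$.}
By \eqref{E:MC} and Cartan's formula, the local flows of sections of $\mathscr D$ preserve $\Omega$. They also preserve $\tau$. Hence $\kk_x$ is constant along $\mathscr D$. Being a rational function of $x$, it depends only on $\tau(x)$. Applying \eqref{E:MC} to two fields in $\ker d\tau$ shows that $\kk_x$ is a Lie subalgebra. This proves stability in the directions of $\ker d\tau$.

Next let $\xi_0$ be a rational vector field on $T$. By the same reasoning, the affine subspace $\{\Omega(\xi):d\tau_x(\xi)=\xi_0\}$ of $\mathfrak g$ depends only on $\tau(x)$. So $\xi_0$ has a local lift $\xi$ such that $\Omega(\xi)$ is a function of $\tau$. If $\eta$ is a section of $\ker d\tau$, then so is $[\xi,\eta]$, and $\eta\,\Omega(\xi)=0$. Thus \eqref{E:MC} gives
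$$\xi\,\Omega(\eta)+[\Omega(\xi),\Omega(\eta)]=\Omega([\xi,\eta])\in\kk,$$
as required.

\emph{Step 2: $\kk_x$ is a fixed ideal of $\mathfrak g$.}
Let $\Gamma^0$ be the identity component of $\Gamma$. The map $\mu:\tilde V\times\Gamma^0\to\Pi$, $(x,g)\mapsto xg$, is dominant, because $\tilde V$ dominates $Y^0$. We have
$$\mu^*\Omega=\mathrm{Ad}(g^{-1})\Omega+g^{-1}dg.$$
Along a curve on which $\mu^*\Omega$ vanishes, $\dot gg^{-1}=-\Omega(\dot x)$. By Step 1, the subspace $\mathrm{Ad}(g^{-1})\kk_x$ is constant along such a curve.

The coordinates of this subspace in a chart of the Grassmannian are therefore rational functions killed by $\ker\mu^*\Omega$. Since this kernel contains $\ker d\mu$, they are algebraic over $\C(\Pi)$. The coefficients of their minimal polynomials are constant along the leaves of $\Pi$, and hence constant. So $\mathrm{Ad}(g^{-1})\kk_x$ is a fixed subspace $\kk$, independent of $x$ and $g$.

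\emph{Step 3: construction of $\mathscr V$.}
Fix $x_0\in\tilde V$ over a smooth point of $V$, and put $\mathfrak m=\Omega(T_{x_0}\tilde V)$. Then $\mathfrak m\supset\kk+\mathfrak h$, and $\Omega$ identifies $T_{\tau(x_0)}T$ with $\mathfrak m/\kk$. Choose a smooth locally closed subvariety $T_1\subset T$ through $\tau(x_0)$ whose tangent space maps isomorphically onto $\mathfrak m/(\kk+\mathfrak h)$. Choose another, $\Gamma_1\subset\Gamma^0$, through $1$, whose tangent space is a complement to $\mathfrak m$ in $\mathfrak g$. Put
$$\mathscr V=\tau^{-1}(T_1)\times\Gamma_1,\qquad\pi(x,g)=xgH,\qquad\gamma(x,g)=g.$$

Let $\overline\Omega$ be the form $\mu^*\Omega$ on $\mathscr V$, taken modulo $\mathfrak h$. Its kernel consists of the vectors which $d\pi$ maps into a leaf, and $\pi$ is transversal to the leaves where $\overline\Omega$ is onto $\mathfrak g/\mathfrak h$. This is so at $(x_0,1)$. Passing to a neighborhood of that point gives (a).

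By Step 2, $\overline\Omega$ maps the tangent space of every fiber of $(\tau,\gamma)$ onto $(\kk+\mathfrak h)/\mathfrak h$. It therefore induces surjections from the tangent spaces of $T_1\times\Gamma_1$ onto $\mathfrak g/(\kk+\mathfrak h)$. The dimensions agree, so these maps are injective. Hence $\ker\overline\Omega\subset\ker d\gamma$, which is (b).

The tangent space to $V'$ at $(x_0,1)$ contains $\mathscr D_{x_0}$, and its image under $\Omega$ spans $\mathfrak m$ modulo $\mathfrak h$. So $V'\to V$ is a submersion there. The kernel of its differential lies in $\ker\overline\Omega$. Replace $\mathscr V$ by a smooth subvariety through $(x_0,1)$ whose tangent space is a complement to this kernel. Then (a) and (b) persist near that point, and $V'\to V$ becomes \'etale there. Passing to a small affine neighborhood gives (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{T:null}]
By Lemma \ref{T:boundary} we are in the present case. Let $t=(t_1,\dots,t_l)$ generate the coordinate ring of $\mathscr V$. Then $(\pi,t)$ embeds $\mathscr V$ as a closed subvariety of $\overline X\times\C^l$, contained in $X\times\C^l$. The entries of $\gamma$ are polynomials in $t$.

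Let $K=\C(V)$, and let $K'=\C(V')$, a finite extension of $K$. Since $v'$ is of type $\p$, the module $\A v'$ embeds in its localization $M$ at $\p$, which is a vector space over $K$. The algebra $\A[t]$ acts on $M'=M\otimes_KK'$, with $t$ acting through $K'$. An element of $R_0[t]$ acts on $M'$ as zero if it vanishes on $V'$, and invertibly otherwise.

Let $\mathfrak a\subset\A[t]$ be the annihilator of $v'\otimes1$. It is closed under bounded pointwise limits. Indeed, a bounded sequence has bounded degree in $t$. Expand the finitely many monomials $t^\alpha$ involved in a $K$-basis of $K'$, and clear denominators. The condition $\sum_\alpha G_\alpha t^\alpha\in\mathfrak a$ then becomes finitely many equations $\sum_\alpha r_{\alpha j}G_\alpha v'=0$ in $\E$, with fixed $r_{\alpha j}\in\HH$. These pass to the limit.

Let $c$ be the codimension of $\mathscr V$ in the smooth variety $X\times\C^l$. Choose $f_1,\dots,f_c$ generating the ideal of $\mathscr V$ at the generic point of $V'$. Choose also $s$, not identically zero on $V'$, such that $\{f=0,\ s\neq0\}\subset\mathscr V$ in $\overline X\times\C^l$. We can take $f$ and $s$ to be polynomials in $z$, $F$ and $t$, and so regard them as elements of $\A[t]$.

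By Lemma \ref{T:family}(a), the Jacobian matrix of $f$ with respect to the $\xi_a$ and the $\partial/\partial t_j$ has a $c\times c$ minor which is not identically zero on $V'$. Multiplied by $\pm J_Y$, this minor is the restriction to $Y\times\C^l$ of a maximal Jacobian minor $J$ of $(q,f)$ on $\C^n\times\C^l$. Thus $(q,f)\subset\mathfrak a$, while $J$ acts invertibly on $M'$. Lemma \ref{T:components}(b) provides a component $W$ of $Z((q,f),J)$ and a nonzero $w\in M'$ with $I(W)w=0$. Here $I(W)$ is taken in $\A[t]$.

A function acting invertibly on $M'$ cannot vanish on $W$. This applies to $s$ and to every polynomial in $z$ outside $I(Y)$, including $s_Y$. Hence $W\subset Y\times\C^l$, and
$$W^0=\{(z,t)\in W:\ z\in Y^0,\ s\neq0\}$$
is connected and dense in $W$. The map $(z,t)\mapsto(z,F(z),t)$ sends $W^0$ into $\mathscr V$, over a single leaf of $X$. By Lemma \ref{T:family}(b), $\gamma$ has a constant value $\gamma_0$ on $W^0$. The entries of $\gamma-\gamma_0$ therefore kill $w$, so they vanish on $V'$. Thus $\gamma_0=1$.

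It follows that $W^0$ is mapped into $V'$, and hence that $W^0\subset Z\times\C^l$. So $I(Z)w=0$. Take a nonzero coordinate of $w$ in a $K$-basis of $K'$, and clear its denominator. This gives a nonzero element of $\A v'$ killed by $I(Z)$.
\end{proof}

\subsection{Passage to All Holonomic Operators}

\begin{proof}[Proof of Theorem \ref{T:spectrum}]
Consider all systems $F$ on $Y$ and all $v'\in\A v$ of some type $\p\subset k[F]$. Let $c\leq d$ be the rank, modulo $\p$, of the matrix $(\xi_a\varphi)$ with $\varphi\in\p$. Choose $F$, $v'$ and $\p$ so that $c$ is as large as possible.

Take $f_1,\dots,f_c\in\HH$ whose restrictions belong to $\p$ and realize this rank. Then $(q,f)$ kills $v'$, and it has a maximal Jacobian minor $J$ which acts injectively on $\A v'$. By Lemma \ref{T:components}(b), after replacing $v'$ by a nonzero element of $\A v'$, there is a component $W$ of $Z((q,f),J)$ with $I(W)v'=0$. As above, $W\subset Y$, and no polynomial outside $I(Y)$ vanishes on $W$.

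Suppose that $\varphi\in\HH$ kills a nonzero $v_1\in\A v'$. We must show that $\varphi\in I(W)$. Choose a system $F'$ such that $k[F']$ contains $k[F]$ and $\varphi|_Y$. Choose $v_2\in\A v_1$ of some type $\p'\subset k[F']$. Then $\varphi|_Y\in\p'$ and $\p'\cap k[F]=\p$. By the choice of $c$, the tuple $f$ still realizes the maximal rank for $\p'$.

Take $Y^0$ so small that $R_0'=\C[Y^0][F']$ contains $f$ and $\varphi$. Let $Z\subset Y^0$ be the zero set of $\p'\cap R_0'$. We claim that $Z$ meets $W$. If not, then $JG_W$ vanishes on $Z$, and by Proposition \ref{T:null} it kills a nonzero element of $\A v'$. But on $\A v'$ it acts as $J^{N+1}$, which is injective. This proves the claim.

Lemma \ref{T:rank}, applied to $R_0'$ on $Y^0$, now shows that $\varphi$ vanishes on the connected manifold $W\cap Y^0$. This set is dense in $W$, so $\varphi\in I(W)$.
\end{proof}

This completes the proof of Theorem \ref{T:main}.

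\section{Applications to Snapshots and Mean Values}

Let $P(\zeta,\tau)$ be a polynomial of degree $m\geq1$ on $\C^n\times\C$, monic of degree $m$ in $\tau$. Assume that it is hyperbolic with respect to $t$ in the sense of G\aa rding. Call a solution $u\in C^\infty(\R^n\times\R)$ of $P(D_x,D_t)u=0$ a \emph{wave}, and call $u_t=u(\cdot,t)$ its \emph{snapshot} at time $t$.

\begin{theorem}\label{T:snap}
Let $\mathscr T\subset\R$ be any set of times.
\begin{enumerate}[(a)]
\item Every wave whose snapshots vanish on $\mathscr T$ is a $C^\infty$ limit of finite sums of waves which have the same property and whose Cauchy data are exponential monomials.
\item The snapshots at the times in $\mathscr T$ determine every wave if and only if there is no $\zeta\in\C^n$ for which the ordinary differential equation $P(\zeta,D_t)y=0$ has a nonzero solution vanishing on $\mathscr T$.
\item For almost every $(t_1,\dots,t_{m+n})\in\R^{m+n}$, the snapshots at these $m+n$ times determine every wave.
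\end{enumerate}
\end{theorem}

\begin{proof}
For $0\leq j<m$, let $s_j(t,\zeta)$ be the solution of $P(\zeta,D_t)s_j=0$ with $D_t^is_j(0,\zeta)=\delta_{ij}$ for $0\leq i<m$. By hyperbolicity \cite[Ch.~XII]{Ho}, $s_j(t,\cdot)\in\A$ for real $t$, and the waves correspond to their Cauchy data $g\in\E^m$ through $u_t=\sum_js_j(t,D)g_j$. This correspondence is a homeomorphism.

For fixed $t$, the function $s_j(t,\cdot)$ is a combination, with algebraic coefficients, of the exponentials $e^{it\tau_l(\zeta)}$, where the $\tau_l$ are the roots of $P(\zeta,\cdot)$. The span of these exponentials over $\C(\zeta,\tau_1,\dots,\tau_m)$ is stable under differentiation, and it is finite-dimensional over $\C(\zeta)$. Thus $s_j(t,\cdot)\in\HH$, and (a) and (b) follow from Theorem \ref{T:main}.

For (c), consider the analytic set of all $(\zeta,[y],t)\in\C^n\times\mathbb P^{m-1}\times\C^{m+n}$ such that $\sum_jy_js_j(t_i,\zeta)=0$ for every $i$. Its fibers over $\C^n\times\mathbb P^{m-1}$ are discrete, so its dimension is at most $m+n-1$. Its projection to $\C^{m+n}$ therefore lies in countably many locally closed complex submanifolds of positive codimension. Each of these meets $\R^{m+n}$ in a null set. Now apply (b).
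\end{proof}

For the wave equation and $\mathscr T=\{0,1,\alpha\}$, part (b) is the irrationality criterion of \cite{CGKW}. Our last result concerns the Pompeiu problem in which only translations are allowed.

\begin{theorem}\label{T:pompeiu}
Let $(\Omega_i)$ be any family of bounded semialgebraic subsets of $\R^n$. Suppose that $u$ is continuous and that
$$\int_{x+\Omega_i}u=0\qquad\text{for all }x\in\R^n\text{ and all }i.$$
Then $u$ is a locally uniform limit of finite sums of exponential monomials with the same property. These equations force $u=0$ if and only if the functions $\int_{\Omega_i}e^{i\zeta\cdot x}dx$ have no common zero in $\C^n$.
\end{theorem}

\begin{proof}
The kernels are holonomic. Regularize $u$ and apply Theorem \ref{T:main}.
\end{proof}

\begin{remark}
In dual form, Theorem \ref{T:main} identifies the closure of $\sum\A\varphi_i$ with the set of all $h\in\A^b$ which belong to this module locally. The closure cannot be omitted. For $n=1$ and a Liouville number $\alpha$, the functions $\sin z/z$ and $\sin\alpha z/z$ have no common zero, yet they do not generate $\A$ (compare \cite[\S3]{CGKW}). Thus small denominators can obstruct the exact solvability of a holonomic system, but they never obstruct spectral synthesis.
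\end{remark}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971), 252--268.

\bibitem{BT} C. A. Berenstein and B. A. Taylor, \emph{Interpolation problems in $\C^n$ with applications to harmonic analysis}, J. Analyse Math. 38 (1980), 188--254.

\bibitem{BTY} C. A. Berenstein, B. A. Taylor and A. Yger, \emph{Sur les syst\`emes d'\'equations diff\'erence-diff\'erentielles}, Ann. Inst. Fourier 33 (1983), 109--130.

\bibitem{BY86} C. A. Berenstein and A. Yger, \emph{Ideals generated by exponential-polynomials}, Adv. Math. 60 (1986), 1--80.

\bibitem{BY95} C. A. Berenstein and A. Yger, \emph{Exponential polynomials and $D$-modules}, Compositio Math. 95 (1995), 131--181.

\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag and J. Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem{BST} L. Brown, B. M. Schreiber and B. A. Taylor, \emph{Spectral synthesis and the Pompeiu problem}, Ann. Inst. Fourier 23 (1973), 125--154.

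\bibitem{CGKW} J. Christensen, F. Gonzalez, T. Kakehi and J. Wang, \emph{The snapshot problem for the wave equation}, arXiv preprint, 2023.

\bibitem{EPD} J. Christensen, F. Gonzalez, T. Kakehi and J. Wang, \emph{The snapshot problem for the Euler--Poisson--Darboux equation}, arXiv:2507.13257.

\bibitem{DK} A. D'Agnolo and M. Kashiwara, \emph{Riemann--Hilbert correspondence for holonomic $D$-modules}, Publ. Math. IH\'ES 123 (2016), 69--197.

\bibitem{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem{Ehrenpreis} L. Ehrenpreis, \emph{Fourier Analysis in Several Complex Variables}, Wiley, 1970.

\bibitem{Gur74} D. I. Gurevich, \emph{Closed ideals with exponential-polynomial generators in rings of entire functions of two variables}, Izv. Akad. Nauk Armjan. SSR Ser. Mat. 9 (1974), 459--472.

\bibitem{Gur75} D. I. Gurevich, \emph{Counterexamples to a problem of L. Schwartz}, Funct. Anal. Appl. 9 (1975), 116--120.

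\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.

\bibitem{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$D$-Modules, Perverse Sheaves, and Representation Theory}, Birkh\"auser, 2008.

\bibitem{John} F. John, \emph{Plane Waves and Spherical Means Applied to Partial Differential Equations}, Interscience, 1955.

\bibitem{Kedlaya} K. S. Kedlaya, \emph{Good formal structures for flat meromorphic connections, II: excellent schemes}, J. Amer. Math. Soc. 24 (2011), 183--229.

\bibitem{Malgrange} B. Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier 6 (1956), 271--355.

\bibitem{Mochizuki} T. Mochizuki, \emph{Wild Harmonic Bundles and Wild Pure Twistor $D$-Modules}, Ast\'erisque 340, 2011.

\bibitem{Oaku} T. Oaku, \emph{Algorithms for integrals of holonomic functions over domains defined by polynomial inequalities}, J. Symbolic Comput. 50 (2013), 1--27.

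\bibitem{OT} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987), 197--204.

\bibitem{vdPS} M. van der Put and M. F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem{Sabbah} C. Sabbah, \emph{Introduction to Stokes Structures}, Lecture Notes in Math. 2060, Springer, 2013.

\bibitem{Schwartz} L. Schwartz, \emph{Th\'eorie g\'en\'erale des fonctions moyenne-p\'eriodiques}, Ann. of Math. 48 (1947), 857--929.

\bibitem{Skoda} H. Skoda, \emph{Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ecole Norm. Sup. 5 (1972), 545--579.

\end{thebibliography}

\end{document}
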